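# The failure of Galois base change for THH, by a retraction argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew showed that topological Hochschild homology need not satisfy base change along a faithful Galois extension of $\mathbb E_\infty$-rings. His proof uses Mandell's $p$-adic homotopy theory. We give a one-page proof from the definitions. Base change would give his extension a retraction, which is impossible because the degree $p$ map of the circle is zero on $H^1(-;\mathbb F_p)$. We also verify directly that the extension is Galois and faithful.

## 1. Introduction

Let a finite group $G$ act on an $\mathbb E_\infty$-$A$-algebra $B$. Following Rognes [Ro, Definitions 4.1.3 and 4.3.1], we call $A\to B$ a *faithful $G$-Galois extension* if:

- **(G1)** the map $A\to B^{hG}$ is an equivalence;
- **(G2)** the map $B\otimes_AB\to\prod_G B$, $b\otimes b'\mapsto (b\cdot g(b'))_g$, is an equivalence;
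- **(F)** every $A$-module $M$ with $B\otimes_AM\simeq 0$ is zero.

The main theorem of [M] (Theorem 1.2 there) says that there is such an extension for which the base-change map
$$c\colon THH(A)\otimes_AB\longrightarrow THH(B)$$
is not an equivalence. We prove it in the following explicit form. For a field $k$ and a space $Z$, write $k^Z=C^*(Z;k)$ for the $\mathbb E_\infty$-ring of cochains, so that $\pi_{-i}k^Z=H^i(Z;k)$.

**Theorem (Mathew).** *Let $k$ be any field of characteristic $p>0$. Let $q\colon Y\to S^1$ be the connected $p$-fold cover, with deck group $G=\mathbb Z/p$. Then*
$$\varphi=q^*\colon\ A=k^{S^1}\longrightarrow B=k^Y$$
*is a faithful $G$-Galois extension, and $c$ is not an equivalence.*

### Previous proofs

Mathew's proof [M, §§2 and 5] takes $k$ separably closed and has three parts.

1. He shows that base change holds if and only if $\mathrm{Map}(B,C)\to\mathrm{Map}(A,C)$ is a split covering for every $C$, and that this condition passes to $k$-algebras.
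2. He applies $p$-adic homotopy theory, due to Mandell [Ma] and extended by Lurie [L], to identify the space of $k$-algebra maps $k^{S^1}\to k$ with $K(\mathbb Z_p,1)$. The extension induces multiplication by $p$ on this space, which is a non-split covering.
3. He obtains the Galois property from [Ro, Proposition 5.6.3(a)], which rests on convergence of the Eilenberg–Moore spectral sequence. He obtains faithfulness from the Tate-vanishing criterion [Ro, Proposition 6.3.3].

The later accounts [Ri, §8] and [RSV, §7] refer to [M] for the example. The other route I know is to compute both sides of $c$. Burklund, Hahn, Levy and Schlank [BHLS, §3] describe $THH$ of $p$-complete spherical cochains on the circle in terms of continuous functions on $\mathbb Z_p$, and the failure can be read off from that description.

### What is new

The example is Mathew's, as is the idea of testing $c$ by mapping out of it. The new point is that **neither the mapping space nor $THH$ needs to be computed**. The ring $A$ itself represents the functor $R\mapsto\mathrm{Map}(THH(R),k)$. Applying base change to the identity of $A$ therefore produces a retraction of $\varphi$.

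This observation (§2) replaces parts 1 and 2 above. It uses no $p$-adic homotopy theory, power operations or completions, and it treats all fields of characteristic $p$ at once.

Part 3 is replaced by two short arguments of a standard kind (§3): a finite filtration and a Mayer–Vietoris square. The filtration is the elementary case of the nilpotence argument behind Eilenberg–Moore convergence [D].

Sections 2 and 3 form the complete proof, and they invoke none of the results cited above. They use only formal properties of cochains and tensor products, chiefly that $Z\mapsto k^Z$ takes homotopy colimits to limits and that relative tensor products are pushouts of $\mathbb E_\infty$-rings. All constructions are derived, and $\mathrm{Map}$ denotes the space of $\mathbb E_\infty$-ring maps.

## 2. Base change fails

For an $\mathbb E_\infty$-ring $R$, the ring $THH(R)=R\otimes_{R\otimes R}R$ is the pushout of $R\leftarrow R\sqcup R\to R$. The circle is the homotopy pushout of $*\leftarrow *\sqcup *\to *$, so $A=k\times_{k\times k}k$. Hence, naturally in $R$,
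$$
\mathrm{Map}(THH(R),k)\ \simeq\ \mathrm{Map}(R,k)\times_{\mathrm{Map}(R,k)^2}\mathrm{Map}(R,k)\ \simeq\ \mathrm{Map}(R,A).\tag{1}
$$
(This is the adjunction of McClure–Schwänzl–Vogt [MSV].) Under (1), restriction along $R\to THH(R)$ corresponds to composition with $\varepsilon\colon A\to k$, evaluation at the base point.

Let $\tau\colon THH(A)\to k$ correspond to $\mathrm{id}_A$. Its restriction to $A$ is $\varepsilon$. The map $\varepsilon$ extends over $B$, by evaluating at a point of $Y$ above the base point. So $\tau$ extends over the pushout $THH(A)\otimes_AB$.

Suppose $c$ is an equivalence. Then $\tau$ extends along $THH(\varphi)$ to a map $THH(B)\to k$. By naturality of (1), this extension corresponds to a map
$$r\colon B\to A\qquad\text{with}\qquad r\circ\varphi\simeq \mathrm{id}_A .$$
In particular, $\varphi$ is injective on $\pi_{-1}A=H^1(S^1;k)=k$. But $q$ has degree $p$, so $\varphi$ is zero on this group. This contradiction shows that $c$ is not an equivalence. ∎

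## 3. The extension is Galois and faithful

**(G1).** Since $q$ is a principal $G$-cover, $Y_{hG}\simeq S^1$. Thus $B^{hG}\simeq k^{Y_{hG}}\simeq A$.

**(G2).** A local system $V$ of $k$-vector spaces on $S^1$ is a vector space with an automorphism, its monodromy. Pullback of cochains along $q$ is $A$-linear, so it extends to a natural $B$-linear map
$$\kappa_V\colon B\otimes_A C^*(S^1;V)\longrightarrow C^*(Y;q^*V).$$
For the constant system $V=k$, this is the equivalence $B\otimes_AA\to B$. Both sides take short exact sequences of local systems to cofibre sequences. So $\kappa_V$ is an equivalence whenever $V$ has a finite filtration with constant finite-dimensional quotients.

Take $V=q_*k$, whose stalk at $x$ consists of the functions $q^{-1}(x)\to k$. Its monodromy $\sigma$ satisfies
$$(\sigma-1)^p=\sigma^p-1=0.$$
The subsystems $(\sigma-1)^iV$, for $0\le i\le p$, therefore form such a filtration, and $\kappa_V$ is an equivalence.

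For this $V$ we have $C^*(S^1;V)=k^Y=B$ and $C^*(Y;q^*V)=k^{Y\times_{S^1}Y}$, and $\kappa_V$ is the map
$$B\otimes_AB\longrightarrow k^{Y\times_{S^1}Y}$$
induced by the two projections. The homeomorphism $Y\times G\cong Y\times_{S^1}Y$, $(y,g)\mapsto(y,yg)$, identifies it with the map in (G2).

**(F).** Suppose $B\otimes_AM\simeq0$. Cover $S^1$ by two open arcs $U_1,U_2$, and let $W$ be any of $U_1$, $U_2$ or $U_1\cap U_2$. The cover $q$ has a section over $W$, so the restriction $A\to k^W$ factors through $B$. Hence
$$k^W\otimes_AM\simeq k^W\otimes_B(B\otimes_AM)\simeq0 .$$
Now apply the exact functor $-\otimes_AM$ to the Mayer–Vietoris pullback of $A$-modules
$$A\simeq k^{U_1}\times_{k^{U_1\cap U_2}}k^{U_2}.$$
This gives $M\simeq0$ and completes the proof of the Theorem. ∎

## 4. Remarks

**Relative THH.** Section 2 applies word for word in the category of $\mathbb E_\infty$-$\Lambda$-algebras, for any map of $\mathbb E_\infty$-rings $\Lambda\to k$. So base change along $\varphi$ also fails for $THH^\Lambda$, and in particular for Hochschild homology over $k$.

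**Other groups.** Let $G$ be any nontrivial finite group. Choose $g\in G$ of prime order $p$ and a field $k$ of characteristic $p$. Let $q\colon Y\to S^1$ be the principal $G$-cover with monodromy $g$. Each component of $Y$ is a circle mapping with degree $p$, so again $q^*=0$ on $H^1(-;k)$ and $\sigma^p=1$. The same proof therefore gives a counterexample with Galois group $G$.

## Appendix. Étale base change

The introduction of [M] also states a positive result, Theorem 1.3, which extends work of Weibel–Geller [WG] and McCarthy–Minasian [MM]. Mathew deduces it from Lurie's description of mapping spaces out of étale algebras. For completeness we give a direct proof, which is independent of §§2–3. The method of lifting the separability idempotent is that of Ramzi's "absolutely separable" algebras [Ra, §7], and I claim no novelty for it.

**Proposition.** *Let $R$ be an $\mathbb E_\infty$-ring and $A\to B$ a map of $\mathbb E_\infty$-$R$-algebras, not necessarily connective. Suppose that $A_0=\pi_0A\to B_0=\pi_0B$ is étale and that $B_0\otimes_{A_0}\pi_*A\to\pi_*B$ is an isomorphism. Then $THH^R(A)\otimes_AB\to THH^R(B)$ is an equivalence.*

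*Proof.* Pasting pushouts identifies the source with
$$T=B\otimes_{A\otimes_RA}A\simeq B\otimes_{B\otimes_RB}(B\otimes_AB).$$
The map from $T$ to $THH^R(B)=B\otimes_{B\otimes_RB}B$ is induced by the multiplication $\mu\colon B\otimes_AB\to B$.

Since $B_0$ is étale over $A_0$, the multiplication $B_0\otimes_{A_0}B_0\to B_0$ is the localization at an idempotent $e=\sum x_i\otimes y_i$, with $\sum x_iy_i=1$. By flatness,
$$\pi_*(B\otimes_AB)=(B_0\otimes_{A_0}B_0)\otimes_{A_0}\pi_*A.$$
So $\mu$ is also the localization at $e$, and the map in question is $T\to T[e^{-1}]$.

The same sum $\sum x_i\otimes y_i$ defines a lift of $e$ to $\pi_0(B\otimes_RB)$, and this lift maps to $1\in\pi_0B$. The pushout square defining $T$ commutes, so $e$ maps to $1\in\pi_0T$. Hence $T\to T[e^{-1}]$ is an equivalence. ∎
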